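\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
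\title[On cosets of Sylow subgroups]{On cosets of Sylow subgroups
  consisting of elements of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
  For every prime $p\ge7$ we show that infinitely many simple groups
  $\PSL_n(q)$ have a Sylow $p$-subgroup $P$ of order $p$ and a coset
  $Px$ all of whose elements have order $p$. This answers two
  questions by Guido Zappa from 1962 for all these primes, and
  disproves a conjecture by Marston Conder. Previously, such cosets
  were known only for $p=5$.
\end{abstract}
\maketitle

\section{Introduction}
In 1962, Guido Zappa asked the following (see \cite{conder} and
\cite[Section 3.2]{kundu_mishra} for the history):
\begin{question}\label{q:zappa}
  Let $P$ be a Sylow $p$-subgroup of a finite group $G$. Can a coset
  $Px\ne P$ contain only elements whose orders are powers of $p$? If
  so, can one of these elements have order $p$?
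\end{question}
The first part is a question about derangements. It asks whether, in
the action of $G$ on the right cosets of $P$, every element which maps
$P$ to $Px$ can have a fixed point.

A weaker property is known to occur for all primes. Answering a
question by Paige, Thompson \cite{thompson} found a coset of a Sylow
$2$-subgroup of $\PSL_2(53)$ which consists of elements of even
order. For each odd $p$, Goldstein and Guralnick
\cite{goldstein_guralnick} found cosets of Sylow $p$-subgroups in
which all element orders are divisible by $p$. They also raised the
first part of Question \ref{q:zappa} again.

In 2017, Conder \cite{conder} answered both parts in the affirmative
for $p=5$. He showed that in several simple groups with $\abs{P}=5$,
among them $\PSL_3(4)$, $\PSU_5(2)$, and $J_3$, some coset of $P$
consists of elements of order $5$. He also proved that a smallest
example for a given prime is simple, and that
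$\abs{P}\notin\{2,3,4,8\}$. The cases $\abs{P}=7$ and $\abs{P}\ge9$
were left open. His computations led to the conjecture that
$\abs{P}=5$ in every example with $G$ simple, see \cite[Conjecture
1.2]{zhang_shen}. Later work supported this conjecture: Kundu and
Mishra \cite{kundu_mishra} excluded certain alternating groups, and
recently Zhang and Shen \cite{zhang_shen} excluded all alternating and
symmetric groups.

We show that the conjecture fails for every prime greater than $5$:
\begin{theorem}\label{t:main}
  Let $p\ge7$ be a prime, and let $n$ be an integer with
  $(3p-1)/2\le n\le 2p-3$. Then there are infinitely many primes $q$
  such that $G=\PSL_n(q)$ has the following property: A Sylow
  $p$-subgroup $P$ of $G$ has order $p$, and there is an element
  $x\in G\setminus P$ such that every element of $Px$ has order $p$.
\end{theorem}
Together with Conder's examples, this answers both parts of Question
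\ref{q:zappa} for all $p\ge5$. The primes $2$ and $3$ remain open.

Our starting point is M\"uller's counterexample \cite{mueller} to a
question by Thompson on derangements in primitive groups. He takes a
Frobenius group $H=C_{13}\rtimes C_4$ in ${}^3D_4(2)$ and a conjugate
$x$ of a generator of the complement, and verifies the relations
$(hx)^{13}=1$ for $h\in H\setminus C_4$ in a matrix
representation. This gives cosets of a Sylow $13$-subgroup in which
$12$ of the $13$ elements have order $13$. We use the same pattern
with the dihedral group $C_p\rtimes C_2$ and a further involution, but
we impose the relations on a full coset of $C_p$. Remark (a) explains
why involutions help.

As in \cite{thompson} and \cite{goldstein_guralnick}, the relations
are then treated as a system of polynomial equations. We find a
nonsingular solution in characteristic $p$, lift it to a number field,
and reduce modulo suitable primes $q$. The detour through
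characteristic $p$ is what makes $C_p$ a Sylow subgroup in the
end. The proof does not use machine computations.

\section{Proof of Theorem \ref{t:main}}
Throughout, $p=2k+1\ge7$ is a prime. The theorem is a consequence of a
statement about matrices in characteristic $0$.
\begin{lemma}\label{l:mat}
  There are a number field $F$ and elements
  $c,\sigma,\tau\in\GL_{3k+1}(F)$ such that
  \begin{itemize}
  \item[(1)] the cyclotomic polynomial $\Phi_{p^2}$ is irreducible
    over $F$,
  \item[(2)] $c$ has order $p$,
  \item[(3)] $\sigma^2=\tau^2=1$ and $c^\sigma=c^{-1}$,
  \item[(4)] $\tau\sigma c^s$ has order $p$ for every $s\in\FF_p$.
  \end{itemize}
\end{lemma}
Let us first deduce Theorem \ref{t:main}. By (1), the splitting field
of $\Phi_{p^2}$ over $F$ has the cyclic Galois group
$(\ZZ/p^2\ZZ)^\times$. By Chebotarev's theorem \cite[Theorem
VII.13.4]{neukirch}, the prime ideals of $F$ whose Frobenius element
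generates this group have positive density. Hence infinitely many of
them have degree $1$. The norm of such an ideal is a prime $q$ which
is a primitive root modulo $p^2$. Apart from finitely many of these
ideals, we can reduce $c$, $\sigma$, and $\tau$ without changing the
orders in (2) and (4). As $n\ge3k+1$, we may add an identity block and
view the reductions as elements of $\GL_n(q)$.

Since $p-1\le n<2(p-1)$, the only number $q^i-1$ with $1\le i\le n$
which is divisible by $p$ is $q^{p-1}-1$, and it is not divisible by
$p^2$. So $\gen{c}$ is a Sylow $p$-subgroup of $\GL_n(q)$. As
$p\nmid q-1$, the elements of order $p$ lie in $\SL_n(q)$ and keep
their order in $\PSL_n(q)$. Let $P$ and $x$ be the images of $\gen{c}$
and $\tau\sigma$. The element $c^s\tau\sigma$ is conjugate to
$\tau\sigma c^s$, so every element of $Px$ has order $p$ by (4). In
particular $1\notin Px$, hence $x\notin P$.

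\subsection{Proof of Lemma \ref{l:mat}.}
Let $K$ be a field of characteristic $\ne2$, and let $V$ be the space
of functions $\FF_p\to K$. Transposes refer to the bilinear form
$\sum_\alpha f(\alpha)f'(\alpha)$. Define $y,t\in\GL(V)$ by
\[
  (yf)(\alpha)=f(\alpha+1),\qquad (tf)(\alpha)=f(-\alpha).
\]
Then $y^\top=tyt=y^{-1}$ and $t^\top=t$. Let $V^-$ be the space of odd
functions. It is nondegenerate and has dimension $k$. We write $\tr$
for the trace on $V$ and $\tr^-$ for the trace on $V^-$.

Our unknowns are $w\in\End(V)$ and $\gamma\in\End(V^-)$, subject to
\[
  w^\top=w,\qquad twt=-w,\qquad \gamma^\top=\gamma.
\]
These pairs $(w,\gamma)$ are the $K$-points of an affine space over
$\ZZ[1/2]$. We assume that $\det(1-w)\ne0$, which is the same as
$\det(1+w)\ne0$. For $s\in\FF_p$ set
\[
  z=(1+w)(1-w)^{-1},\qquad g_s=zy^sz,\qquad A_s=2+g_s+g_s^{-1}.
\]
From $z^\top=z$ and $tzt=z^{-1}$ we get
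\begin{equation}\label{e:sym}
  g_s^\top=g_{-s},\qquad tg_st=g_s^{-1},\qquad tg_s=z^{-1}ty^sz.
\end{equation}
In particular, $A_s$ acts on $V^-$.

Let $C_a\in\ZZ[X]$ be the monic polynomial of degree $a$ with
$C_a(X+X^{-1})=X^a+X^{-a}$. For $1\le a\le k$ and $s\in\FF_p$ set
\[
  E_{a,s}=1+\tr^-C_a(\gamma A_s-2).
\]
This is a polynomial over $\ZZ[1/2]$ in the coordinates of
$(w,\gamma)$ and in $\det(1-w)^{-1}$. The transpose of $\gamma A_s$
is $A_{-s}\gamma$, so $E_{a,s}=E_{a,-s}$. Thus the system $E_{a,s}=0$
amounts to the $k(k+1)$ equations with $0\le s\le k$.
\begin{lemma}\label{l:smooth}
  Over some field of characteristic $p$, the system $E_{a,s}=0$ has a
  solution at which its Jacobian matrix has rank $k(k+1)$.
\end{lemma}
This will be proved in Section \ref{s:smooth}. By the Nullstellensatz,
such a solution then exists over a finite field of characteristic
$p$. Pick a maximal minor of the Jacobian matrix which does not vanish
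there, and lift the coordinates which do not belong to this minor to
$0$ or to roots of unity of order prime to $p$. By Hensel's lemma, the
other coordinates lift so as to give a solution in an unramified
extension of $\QQ_p$. They are algebraic over $\QQ$, because they form
an isolated solution of a system with algebraic coefficients. So we
obtain a solution $(w,\gamma)$ over a number field $F$ which lies in
an unramified extension of $\QQ_p$. Over this extension
$\Phi_{p^2}(X+1)$ is an Eisenstein polynomial, which proves (1).

Now let $K=F$, and let $\zeta$ be a primitive $p$th root of unity. For
$1\le a\le k$ we have
\[
  \tr^-C_a(\gamma A_s-2)=-1=\sum_{j=1}^kC_a(\zeta^j+\zeta^{-j}).
\]
By Newton's identities, the eigenvalues of $\gamma A_s$ on $V^-$ are
therefore the numbers $2+\zeta^j+\zeta^{-j}$, $1\le j\le k$, for every
$s\in\FF_p$.

The space $W=V\oplus V^-$ has dimension $3k+1$. Define
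$\iota\colon V^-\to W$ and $\rho\colon W\to V^-$ by
\[
  \iota f=(f,f),\qquad
  \rho(f,f')=\tfrac12\gamma(f-tf)+(1-\gamma)f'.
\]
Then $\rho\iota=1$, so
\[
  c=z^{-1}yz\oplus1,\qquad \sigma=z^{-1}tz\oplus 1,\qquad
  \tau=1-2\iota\rho
\]
satisfy (2) and (3).

To prove (4), fix $s$ and consider the idempotent
$\pi=(1-\sigma c^s)/2$ of rank $k$. By \eqref{e:sym} we have
$\sigma c^s=tg_s\oplus1$ and $\rho\pi\iota=\gamma A_s/4$. Over
$F(\zeta)$, let $f$ be an eigenvector of $\rho\pi\iota$ for the
eigenvalue $\mu=(2+\zeta^j+\zeta^{-j})/4$. Set $f_1=\iota f$ and
$f_2=\pi f_1$. These vectors are linearly independent, for otherwise
$\mu$ would be an eigenvalue of $\pi$. We have
\begin{align*}
  \tau f_1&=-f_1, & \tau f_2&=f_2-2\mu f_1,\\
  \sigma c^sf_1&=f_1-2f_2, & \sigma c^sf_2&=-f_2.
\end{align*}
So $\tau\sigma c^s$ acts on the plane $\gen{f_1,f_2}$ with determinant
$1$ and trace $4\mu-2=\zeta^j+\zeta^{-j}$. Thus all $2k$ primitive
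$p$th roots of unity are eigenvalues of $\tau\sigma c^s$. On the other
hand, $\tau$ and $\sigma c^s$ have fixed spaces of codimension $k$, so
the fixed space of their product has codimension at most $2k$. Hence
$\tau\sigma c^s$ is diagonalizable and has order $p$.

\subsection{Proof of Lemma \ref{l:smooth}.}\label{s:smooth}
We work over $K=\FF_p((\varpi))$ and look for a solution close to
$(w,\gamma)=(0,1)$. After a substitution and a linear change of the
equations, Hensel's lemma will apply.

\step{Step 1: The substitution.} Set $\cO=\FF_p[[\varpi]]$ and
\[
  \eps=\varpi^4,\qquad h=\varpi^{p-6},\qquad\text{so that}\qquad
  \eps^2h^4=\eps^{2k-3}.
\]
Let $u\in V$ be the function $u(\alpha)=h\alpha$, and let $L$ be the
$\cO$-module with basis $1,u,\dots,u^{2k}$. It is a ring, because
$u^p=h^{2k}u$. Set $L^-=L\cap V^-$, and let $\partial$ be the linear
map $u^i\mapsto iu^{i-1}$ on $L$. By Taylor's formula, $y^s$ acts on
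$L$ as
\begin{equation}\label{e:taylor}
  y^s=\sum_{r<p}\frac{(sh)^r}{r!}\partial^r.
\end{equation}
We also view the elements of $L$ as multiplication operators on
$V$. Then $y^sfy^{-s}$ is the multiplication by $y^s(f)$, so
$R=\bigoplus_{b\in\FF_p}Ly^b$ is a ring which acts on $L$. Set
\[
  T=-h^{-2k}\tr.
\]
For $f\in L$ we have $T(fy^b)=0$ if $b\ne0$, while $T(f)$ is the
coefficient of $u^{2k}$ in $f$. In particular, $T(R)\subseteq\cO$.
Furthermore, $T(L^-)=0$, and the pairing $(f,f')\mapsto T(ff')$ is
nondegenerate on $L^-/\varpi L^-$.

The new unknowns are $\xi_0,\dots,\xi_k,v\in L^-$. With
$\xi_{-b}=\xi_b$ set
\[
  \xi=\sum_{b\in\FF_p}y^{b/2}\xi_by^{b/2}\in R,
\]
where $b/2$ is computed in $\FF_p$. Then $\xi^\top=\xi$ and
$t\xi t=-\xi$. Define $H\in\End(V)$ by
\[
  Hf=T(uf)v+T(vf)u.
\]
This operator is symmetric, maps $L$ to $L^-$, and vanishes on even
functions. Let $\theta$ be the Taylor polynomial of $\tanh$ of degree
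$p-2$. It is odd and has $p$-integral coefficients. We substitute
\[
  w=\theta(\eps\xi/4),\qquad \gamma=1+\eps^2h^{2k}H.
\]
Then $z^2\equiv\exp(\eps\xi)\pmod{\eps^pR}$, where $\exp$ is truncated
before degree $p$.

In Steps 2 to 4 the coordinates of $\xi_0,\dots,\xi_k,v$ are
indeterminates. So we extend scalars from $\cO$ to the $\varpi$-adic
completion $\cA$ of the polynomial ring over $\cO$ in these
coordinates. For $1\le m\le k$ set
\[
  U_m=8m\tr(H\xi^{2m-2})\in\cA.
\]

We will need two identities. First, $tg_s^i$ is conjugate to $t$ or to
$ty^s$ by \eqref{e:sym}, so $\tr(tg_s^i)=1$ for all $i\in\ZZ$.
Therefore
\begin{equation}\label{e:trace}
  1+\tr^-C_a(A_s-2)=1+\tr^-(g_s^a+g_s^{-a})=\tr(g_s^a).
\end{equation}
Second, for $1\le a\le k$ we have the standard expansion of the
Chebyshev polynomials
\begin{equation}\label{e:cheb}
  C_a(2+X)=2+\sum_{m=1}^kc_m(a)X^m,\qquad
  c_m(a)=\frac{2}{(2m)!}\prod_{i=0}^{m-1}(a^2-i^2).
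\end{equation}

\step{Step 2: The equations with $s=0$.} As $1+2k=0$ in $K$, we get
$E_{a,0}=\sum_mc_m(a)\tr^-(\gamma A_0-4)^m$ from \eqref{e:cheb}. The
matrix $(c_m(a))$ is unitriangular. So we may replace the $E_{a,0}$
with
\[
  d_m=-2\eps^{-2m}h^{-2k}\tr^-(\gamma A_0-4)^m,\qquad 1\le m\le k.
\]
Write $A_0-4=g_0+g_0^{-1}-2=\eps^2\beta$. Then $\beta\in R$ and
$\beta\equiv\xi^2\pmod{\varpi R}$. From $\tr(tg_0^i)=1$ we get
$\tr(t\beta^m)=0$, so $\tr^-\beta^m=-h^{2k}T(\beta^m)/2$. Now
$\gamma A_0-4=\eps^2(\beta+h^{2k}HA_0)$, and expanding the $m$th power
gives
\begin{equation}\label{e:d}
  d_m\in\cA,\qquad d_m\equiv T(\xi^{2m})-U_m\pmod\varpi.
\end{equation}

\step{Step 3: A module of functions.} We group the remaining equations
according to the value of $as$. Fix $b\in\{1,\dots,k\}$, write
$s=b/a\in\FF_p$, and regard
\[
  e_b(a)=-h^{-2k}E_{a,s}
\]
as a function of $a\in\{1,\dots,k\}$. For each $a$, the elements $b/a$
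represent $\FF_p^\times/\{\pm1\}$. So the equations with $s\ne0$ say
that $e_1=\dots=e_k=0$.

Let $M$ be the $\cA$-module spanned by the $k$ functions
\[
  \varphi_{-1}=\eps^2h^4a^{-2},\qquad \varphi_0=\eps^2h^2,\qquad
  \varphi_m=(\eps a)^{2m}\quad(1\le m\le k-2).
\]
Call a quantity \emph{negligible} if it is divisible by
$\varpi\eps^{2k-3}=\varpi\eps^2h^4$. By Vandermonde, the functions
$a^{2m}$ with $-1\le m\le k-2$ form a basis of the module of all
$\cA$-valued functions. Hence the $\varphi_m$ form a basis of $M$, and
negligible functions lie in $\varpi M$.

Call a monomial $\eps^\nu(sh)^ra^i$ \emph{admissible} if $\nu\ge2$,
$r\ge0$, $2\le i\le\nu+r$, and $i-r$ is even. We claim:
\begin{itemize}
\item[($*$)] Every admissible monomial lies in $M$. It lies in
  $\varpi M$ unless $r=0$ and $i=\nu\le2k-4$, or $r>0$ and $i=\nu=2$.
\end{itemize}
Indeed, with $j=i-r$ the monomial equals $b^r\eps^\nu h^ra^j$. If
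$j\ge2$, write it as
\[
  b^r\eps^{\nu-j}h^r\cdot(\eps a)^j.
\]
The last factor is $\varphi_{j/2}$ if $j\le2k-4$, and is negligible
otherwise. If $j\le0$, then $r>0$, and we write the monomial as
\[
  b^r\eps^{\nu-2}h^{i-2}\cdot\eps^2h^{2-j}a^j.
\]
The last factor is $\varphi_{j/2}$ if $j\ge-2$, and is negligible
otherwise. This proves ($*$).

\step{Step 4: The equations with $s\ne0$.} Define the function
\[
  Q_b(a)=\eps^2\,\frac a2\sum_{i=0}^{a-1}T(\xi y^{is}\xi y^{b-is}).
\]
We show that $Q_b$ and $e_b$ lie in $M$, and that
\begin{equation}\label{e:e}
  e_b\equiv Q_b+\sum_{m=2}^{k-2}\frac{T(\xi^{2m}y^b)}{(2m)!}\varphi_m
  -\sum_{m=1}^{k-2}\frac{U_m}{(2m)!}\varphi_m\pmod{\varpi M}.
\end{equation}
The terms of $e_b$ which have degree at least $2$ in $H$ are divisible
by $\eps^4h^{2k}$, so they are negligible. Thus, by \eqref{e:trace},
\begin{equation}\label{e:split}
  e_b\equiv T(g_s^a)-\eps^2\tr\bigl(HA_sC_a'(A_s-2)\bigr)
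  \pmod{\varpi M}.
\end{equation}
We treat the two summands separately.

For the first one, set $Y=\exp(X\xi)y^s\in R[X]/(X^p)$. Modulo
$\eps^p$, we obtain $T(g_s^a)$ from $T(Y^a)$ by setting $X=\eps$. For
all $a\in\ZZ$ write $Y^a=\Pi(a)y^{as}$. Then
\[
  \Pi(0)=1,\qquad \Pi(a+1)=\Pi(a)\exp(Xy^{as}\xi y^{-as}).
\]
By \eqref{e:taylor}, $y^{as}\xi y^{-as}$ is a polynomial in $ash$ with
coefficients in $R$ and constant term $\xi$. So the recursion gives an
expansion
\[
  \Pi(a)=1+\sum_{\nu\ge1,\ r\ge0}X^\nu(sh)^r\,\Pi_{\nu,r}(a),
\]
where $\Pi_{\nu,r}(a)\in R$ does not depend on $s$, and
$\Pi_{\nu,0}(a)=(a\xi)^\nu/\nu!$. If $\nu+r<p$, then $\Pi_{\nu,r}(a)$
is a polynomial in $a$ over $R$ of degree at most $\nu+r$ without
constant term. This follows by induction on $\nu$, since the recursion
expresses $\Pi_{\nu,r}(a+1)-\Pi_{\nu,r}(a)$ as a polynomial of degree
at most $\nu+r-1\le p-2$.

Now let $as=b$. The coefficients of $X^0$ and $X^1$ in $T(Y^a)$ are
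$T(y^b)=0$ and $aT(\xi y^b)=aT(\xi_b)=0$. Modulo $X^{p-1}$, the
derivative of $T(Y^a)$ with respect to $X$ is $aT(\xi Y^a)$. So for
$2\le\nu<p$ the coefficient of $X^\nu$ contributes
\begin{equation}\label{e:nu}
  \eps^\nu\,\frac a\nu\sum_r(sh)^r\,
  T\bigl(\xi\,\Pi_{\nu-1,r}(a)\,y^b\bigr)
\end{equation}
to $T(g_s^a)$. For $\nu=2$ this is $Q_b$. A summand of \eqref{e:nu} is
negligible unless $\nu\le p-4$ and $r\le4$, and in that case
$\nu-1+r<p$. So up to negligible terms, \eqref{e:nu} is a linear
combination of monomials $\eps^\nu(sh)^ra^i$ with $2\le i\le\nu+r$.
The coefficients lie in $\cA$ and depend on $a$ and $s$ only through
$b$. Conjugating with $t$ and transposing shows that $T(Y^a)$, and
hence \eqref{e:nu}, does not change if we replace $(a,s)$ with
$(-a,-s)$. Taking the mean of the two expansions removes the monomials
with $i-r$ odd, and leaves only admissible ones. By ($*$), the
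function \eqref{e:nu} lies in $M$. For $\nu\ge3$ it lies in
$\varpi M$, unless $\nu=2m\le2k-4$, in which case it is congruent to
$T(\xi^{2m}y^b)\varphi_m/(2m)!$. This accounts for the first two terms
of \eqref{e:e}.

For the second summand of \eqref{e:split} set
$B=A_s-4=(g_s-1)(1-g_s^{-1})$. By \eqref{e:cheb} we have to consider
\begin{equation}\label{e:H}
  \eps^2\sum_{m=1}^km\,c_m(a)\tr\bigl(H(4+B)B^{m-1}\bigr).
\end{equation}
Using \eqref{e:taylor}, expand $g_s^{\pm1}=z^{\pm1}y^{\pm s}z^{\pm1}$
as power series in $\eps$ and $sh$ with coefficients in $\End(L)$.
Their constant term is $1$, so all terms of $B$ have total degree at
least $2$. Moreover, $c_m(a)$ is an even polynomial of degree $2m$
without constant term. Thus \eqref{e:H} is a convergent sum of
multiples of monomials $\eps^\nu(sh)^ra^i$ with $\nu\ge2$, $i$ even,
and $2\le i\le 2m\le\nu+r$. Since $H$ is symmetric and
$A_s^\top=A_{-s}$, the expression \eqref{e:H} does not change if we
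replace $s$ with $-s$. So we may omit the terms with $r$ odd, and the
remaining monomials are admissible.

We look at the two exceptional cases in ($*$). If $\nu=2$ and $r\ge2$,
then the coefficient is a multiple of
\[
  \tr(H\partial^r)=T(u\,\partial^rv)+T(v\,\partial^ru).
\]
This vanishes, because $u\,\partial^rv$ has degree less than $2k$ and
$\partial^ru=0$. If $r=0$ and $i=\nu$, then $i=2m$. The part of $B$
which does not involve $sh$ starts with $\eps^2\xi^2$, so the
coefficient is
\[
  m\cdot\frac{2}{(2m)!}\cdot4\tr(H\xi^{2m-2})=\frac{U_m}{(2m)!}.
\]
This completes the proof of \eqref{e:e}.

Let $\mathcal S$ be the system which consists of $d_1,\dots,d_k$ and
of the coordinates of $e_1,\dots,e_k$ with respect to the basis
$\varphi_{-1},\dots,\varphi_{k-2}$. These are $k(k+1)$ elements of
$\cA$, and they arise from the $E_{a,s}$ by an invertible linear
transformation with coefficients in $K$. It is enough to find a zero
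of $\mathcal S$ modulo $\varpi$ at which the differential is
surjective. For then Hensel's lemma for restricted power series
\cite[Chapter III, \S4.5]{bourbaki} lifts it to a zero over $\cO$ with
surjective differential, and Lemma \ref{l:smooth} follows from the
chain rule.

\step{Step 5: A zero modulo $\varpi$.} We have
$L/\varpi L=\FF_p[u]/(u^p)$. Let $\psi=u+\cdots\in\FF_p[[u]]$ be the
odd power series with
\[
  \psi-\psi^3/3=u.
\]
We use the same letter for its truncation in $L^-$. The invariance of
residues under a change of parameter gives
\[
  T(\psi^{2m})\equiv\Res\frac{\psi^{2m}\,du}{u^p}
  =\Res\frac{\psi^{2m}(1-\psi^2)\,d\psi}{\psi^p(1-\psi^{2p}/3)}
  \pmod\varpi,
\]
and this is $0$ for $1\le m\le k-2$.

Take $\xi_0=\psi$ and $\xi_1=\dots=\xi_k=0$, so that $\xi=\psi$. Then
\[
  U_m=16m\,T(vu\psi^{2m-2}).
\]
The elements $u\psi^{2m-2}$, $1\le m\le k$, form a basis of
$L^-/\varpi L^-$. Hence the linear map $v\mapsto(U_1,\dots,U_k)$ is
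bijective modulo $\varpi$. Choose $v$ such that
$U_m\equiv T(\psi^{2m})$ for all $m$. Then $d_m\equiv0$ by
\eqref{e:d}. The first two terms of \eqref{e:e} vanish because
$T(Ly^b)=0$, and the last one vanishes because $U_m\equiv0$ for
$m\le k-2$. So we have a zero of $\mathcal S$ modulo $\varpi$.

\step{Step 6: The differential.} Vary $\xi_0,\dots,\xi_k$ in arbitrary
directions $\eta_0,\dots,\eta_k\in L^-$. By the bijectivity in Step 5,
we can vary $v$ at the same time in such a way that the differentials
of all $U_m$ vanish modulo $\varpi$. By \eqref{e:d}, the differential
of $d_m$ is then $2m\,T(\eta_0\psi^{2m-1})$. As
$\psi,\psi^3,\dots,\psi^{2k-1}$ is a basis of $L^-/\varpi L^-$, these
are $k$ independent linear forms in $\eta_0$.

Let $b\ne0$. The differential of $T(\xi^{2m}y^b)$ is
$2m\,T(\eta_b\psi^{2m-1})$, and that of $Q_b$ is
\[
  \eps^2a\sum_{i=0}^a\omega_i\,
  T\bigl(\eta_b\cdot y^{(i-a/2)s}(\psi)\bigr),
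\]
where $\omega_0=\omega_a=1/2$ and $\omega_i=1$ otherwise. Modulo $X^5$
we have
\begin{align*}
  \sum_{i=0}^a\omega_i\exp\bigl((i-a/2)X\bigr)
  &\equiv\sinh(aX/2)\coth(X/2)\\
  &\equiv a\Bigl(1+\frac{a^2X^2}{24}+\frac{a^4X^4}{1920}\Bigr)
    \Bigl(1+\frac{X^2}{12}-\frac{X^4}{720}\Bigr),
\end{align*}
and the denominators are prime to $p$. In view of \eqref{e:taylor} we
substitute $X=sh\partial$, so that $aX=bh\partial$. As $\eps^2h^5$ is
negligible, the differential of $Q_b$ is congruent to
\[
  T(\eta_b\psi)\,\varphi_1
  +\frac{b^2}{12}T(\eta_b\,\partial^2\psi)\,\varphi_0
  -\frac{b^4}{720}T(\eta_b\,\partial^4\psi)\,\varphi_{-1}
\]
modulo $\varpi M$. So up to nonzero factors, the differentials of the
$k$ coordinates of $e_b$ are the linear forms $T(\eta_bf)$, where $f$
runs through
\begin{equation}\label{e:basis}
  \psi,\ \psi^3,\ \dots,\ \psi^{2k-5},\ \partial^2\psi,\
  \partial^4\psi.
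\end{equation}
Different values of $b$ involve different variables. Thus we are done
once we know that \eqref{e:basis} is a basis of $L^-/\varpi L^-$.

Modulo $\varpi$, the map $\partial$ is induced by the derivation
$d/du$ of $\FF_p[[u]]$. From $\partial\psi=1/(1-\psi^2)$ we compute
\begin{align*}
  \partial^2\psi&=\frac{2\psi}{(1-\psi^2)^3}
                  =\sum_{i\ge0}\lambda_i\psi^{2i+1},\\
  \partial^4\psi&=\frac{40\psi(1+2\psi^2)}{(1-\psi^2)^7}
                  =\sum_{i\ge0}\lambda_i\kappa_i\psi^{2i+1},
\end{align*}
where
\[
  \lambda_i=(i+1)(i+2),\qquad \kappa_i=(i+2)(i+3)(i+4)(i+5)/6.
\]
In $\FF_p$ we have $k-2=-5/2$ and $k-1=-3/2$. So the determinant of
\eqref{e:basis} with respect to the basis
$\psi,\psi^3,\dots,\psi^{2k-1}$ is
\[
  \lambda_{k-2}\lambda_{k-1}(\kappa_{k-1}-\kappa_{k-2})
  =\frac34\cdot\Bigl(-\frac14\Bigr)\cdot
  \Bigl(\frac{35}{32}+\frac5{32}\Bigr)=-\frac{15}{64}.
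\]
This is nonzero because $p\ge7$. Lemma \ref{l:smooth} is proved, and
with it Lemma \ref{l:mat} and Theorem \ref{t:main}.

\section{Remarks}
\begin{itemize}
\item[(a)] A count of parameters, which is not needed for the proof,
  shows what is gained by using involutions. In $\GL_n$, the class of
  an element which has every primitive $p$th root of unity as a simple
  eigenvalue and a fixed space of dimension $n-p+1$ has codimension
  $p-1+(n-p+1)^2$. Asking that all $p$ elements $xc^s$ lie in this
  class imposes $n^2+(p-1)(n-p)^2$ conditions on the $n^2$ entries of
  $x$. In contrast, the involution $\tau$ in Lemma \ref{l:mat} moves
  in a class of dimension $2pk$, and (4) imposes only $pk$ conditions.
\item[(b)] Properties (2) to (4) of Lemma \ref{l:mat} are easy to
  satisfy on their own, for instance in the generalized dihedral group
  $(C_p\times C_p)\rtimes C_2$. But there $\gen{c}$ is not a Sylow
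  subgroup. The whole difficulty is to have (1) at the same time.
\item[(c)] The origin of the approximate solution in Step 5 is as
  follows. If $z$ is diagonal with $tzt=z^{-1}$ and $s\ne0$, then
  $g_s$ is a monomial matrix of determinant $1$ which induces a
  $p$-cycle, so it has order $p$. As in \cite{mueller}, this takes
  care of all but one element of the coset. The operator $\gamma$,
  which costs $k$ more dimensions, is used to correct the last one.
\item[(d)] If $G$, $P$, and $x$ are as in Theorem \ref{t:main}, then
  all elements of the double coset $PxP$ have order $p$. Passing to
  $G\times C_p^{m-1}$ gives examples with Sylow subgroups of any order
  $p^m$, $m\ge1$. I do not know an example where $G$ is simple and
  $\abs{P}$ is not a prime.
\item[(e)] The proof gives a set of primes $q$ of positive lower
  density, but it does not exhibit a particular one. It would be
  interesting to find a small example for $p=7$, where the theorem
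  applies to $\PSL_{10}(q)$ and $\PSL_{11}(q)$.
\item[(f)] Our method produces Sylow subgroups of order $p$, and for
  $p\le3$ these are excluded by \cite{conder}. So deciding Question
  \ref{q:zappa} for the two remaining primes requires a different
  approach.
\end{itemize}

\end{document}
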